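\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathbf I}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{An elementary proof of the circular law for random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the circular law of G\"otze and Tikhomirov for dense and sparse matrices with independent entries of mean zero and variance one. The entries may be discrete and need not be identically distributed. We assume only that their squares are uniformly integrable and that the sparsity parameter satisfies $np_n/\ln^3n\to\infty$.

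The small singular values are controlled by the linear independence of approximate eigenvectors at nearby points. The proof uses no nets, no Littlewood--Offord inequalities and no limit theorem for singular values.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X_{jk}$, $j,k\ge1$, are independent complex random variables such that
\begin{equation}\label{ass}
\E X_{jk}=0,\qquad \E|X_{jk}|^2=1,\qquad
\tau(T):=\sup_{j,k}\E|X_{jk}|^2I_{\{|X_{jk}|>T\}}\to0\quad\text{as }T\to\infty.
\end{equation}
The empirical spectral measure of an $n\times n$ matrix gives mass $1/n$ to each eigenvalue, counted with multiplicity. We write $\mu$ for the uniform distribution on the unit disc.

\begin{theorem}\label{dense}
Assume \eqref{ass}, and let $\mu_n$ be the empirical spectral measure of $n^{-1/2}(X_{jk})_{j,k=1}^n$. Then, for every bounded continuous function $f$ on $\C$,
\begin{equation}\label{goal}
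\E\Bigl|\int f\,d\mu_n-\int f\,d\mu\Bigr|\to0\qquad\text{as }n\to\infty.
\end{equation}
In particular, $\E\mu_n$ converges weakly to $\mu$.
\end{theorem}

The conclusion survives when most entries are erased at random. For each $n$, let $\varepsilon_{jk}$, $1\le j,k\le n$, take the value $1$ with probability $p_n$ and the value $0$ otherwise, independently of each other and of the array $(X_{jk})$. Put
\[
\X=\frac1{\sqrt{np_n}}\,(\varepsilon_{jk}X_{jk})_{j,k=1}^n .
\]

\begin{theorem}\label{sparse}
Assume \eqref{ass} and $np_n/\ln^3n\to\infty$. Then \eqref{goal} holds for the empirical spectral measure $\mu_n$ of $\X$.
\end{theorem}

\begin{remark}
G\"otze and Tikhomirov \cite[Theorems 1.1 and 1.2]{GT} prove the weak convergence of $\E\mu_n$ when
\[
\varkappa:=\sup_{j,k}\E|X_{jk}|^2\varphi(X_{jk})<\infty,\qquad \varphi(x)=(\ln(1+|x|))^{19+\eta},
\]
and $p_n^{-1}=O(n^{1-\theta})$, for some $\eta>0$ and $\theta\in(0,1]$. In that case $\tau(T)\le\varkappa/\varphi(T)$ and $np_n\ge cn^\theta$. Theorem \ref{sparse} therefore contains both of their theorems.
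\end{remark}

For Gaussian entries the circular law goes back to Ginibre \cite{Gin}, Mehta \cite{Me} and Edelman \cite{Ed}. Girko \cite{Gir} proposed to treat general entries through the determinant of $\X-z\I$, and Bai \cite{Bai} carried this out under density and moment assumptions. The density assumption was removed by G\"otze and Tikhomirov \cite{GT}, Pan and Zhou \cite{PZ}, and Tao and Vu \cite{TV08}. For identically distributed entries, Tao and Vu \cite{TV10} showed that finite variance is enough; Bordenave and Chafa\"\i\ \cite{BC} give a streamlined account. Sparse matrices with identically distributed entries were studied further by Wood \cite{Wo}, Basak and Rudelson \cite{BR}, and Rudelson and Tikhomirov \cite{RT}, who reached the optimal condition $np_n\to\infty$. Sah, Sahasrabudhe and Sawhney \cite{SSS} found a much shorter proof under that condition. We do not recover this optimal range.

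Those of the above proofs that allow discrete entries have two parts. The first is a limit theorem for the singular values of $\X-z\I$. The second shows that vectors almost annihilated by submatrices of $\X-z\I$ have suitable structure, and then applies an anti-concentration inequality for sums. The structure is obtained from nets, often following Rudelson and Vershynin \cite{RV}, or from graph expansion in \cite{SSS}, where it feeds into the analysis of a random walk.\footnote{The preprint \cite{BH} states the circular law under Lindeberg's condition without estimating singular values. Its Step III replaces the small singular values of $\X-z\I$ by the small distances from $z$ to the eigenvalues. We do not see how to justify this for non-normal matrices.} Recently Han and Song \cite{HS} replaced the first part by a comparison of $|\det(\X-z\I)|^2$ with its mean, and proved the circular law for very general variance profiles. Their condition on the entry law excludes atoms, and hence excludes both random signs and the factors $\varepsilon_{jk}$.

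We now describe our proof, which needs neither part. Put $\X(z)=\X-z\I$ and
\[
U_n(z)=\int\ln|z-w|\,\mu_n(dw)=\frac1n\ln|\det\X(z)|,\qquad
U(z)=\int\ln|z-w|\,\mu(dw).
\]
Up to sign, these are the logarithmic potentials of $\mu_n$ and $\mu$. It is enough to show that $U_n(z)$ is close to $U(z)$ for most $z$. An exact formula gives $\E|\det\X(z)|^2=e^{2nU(z)+o(n)}$, which settles the upper bound. For the lower bound we delete $m=o(n)$ rows. A martingale argument shows that the regularized Gram determinant of the other rows is within a factor $e^{o(n)}$ of its mean. It remains to show that the $m$ smallest singular values have product at least $e^{-o(n)}$.

For this we vary $z$. If $\X(z)$ is very nearly singular, then some row is nearly a combination of the others. Along a horizontal line, both properties are governed by polynomials of degree $2n$. So for most $z$ they persist, with the same row, at $m$ points close to $z$. Approximate eigenvectors at distinct points are linearly independent. Hence this one row must nearly satisfy $m$ independent linear equations determined by the other rows. Whatever the other rows are, this has probability at most $e^{-cp_nm}$.

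We have not found this argument in the literature, but several of its surroundings are borrowed. The comparison with the second moment is the strategy of \cite{HS}, and was proposed for permanental polynomials by Fyodorov \cite{Fy}. In \cite{HS} it is proved by a fourth-moment estimate, whereas we use Jensen's inequality. The separate treatment of the last rows and the final $L^2$ argument follow \cite{TV10}. That very weak bounds on the small singular values suffice is stressed in \cite{SSS}. Passing from a small singular value to a single row is standard \cite{RV,TV10}. Lemma \ref{odl} is a robust form of Odlyzko's lemma \cite{Od}, and counting the points of a line at which a singular value takes a given value is a device of Byers \cite{By}. For exact eigenvectors, a bound of the kind in Lemma \ref{indep} appears in \cite[Section 2]{SSZ}.

Section \ref{s2} treats the Gram determinant and Section \ref{s3} the second moment. Section \ref{s4} bounds the small singular values, and Section \ref{s5} combines the three. Two elementary lemmas are proved in the Appendix. Beyond these we use only textbook facts.

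We write $p=p_n$, take $n$ large, and fix $m=\lceil\sqrt{n/(p\ln n)}\,\rceil$. The assumption $np/\ln^3n\to\infty$ is used only through
\begin{equation}\label{m}
\frac{mp}{\ln n}\to\infty,\qquad \frac{m\ln^2n}{n}\to0 .
\end{equation}
Positive constants $c,C$ do not depend on $n$. We use $\|\cdot\|$ for the Euclidean and operator norms, and $\sigma_1(z)\le\dots\le\sigma_n(z)$ for the singular values of $\X(z)$ in \emph{increasing} order. The entries of $\X$ are independent, with mean zero and variance $1/n$, so $\E\Tr\X\X^*=n$.

\section{Convergence of the regularized determinant}\label{s2}

Fix $z\in\C$. Let $\B$ consist of the first $n-m$ rows of $\X(z)$, and set
\[
F_n(z)=\det(\B\B^*+n^{-16}\I).
\]
Then $F_n(z)\ge n^{-16n}$, and $\E F_n(z)<\infty$ by Hadamard's inequality.

\begin{theorem}\label{conc}
For every $z\in\C$ we have $\E|\ln F_n(z)-\ln\E F_n(z)|=o(n)$.
\end{theorem}

We first consider a single row.

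\begin{lemma}\label{row}
Let $y$ be the $i$th row of $\X(z)$. Let $\M$ be a nonrandom Hermitian matrix with $0\le\M\le\I$ and $\Tr\M\ge m$, and put $Q=n^{-16}+y\M y^*$. Then $\E\ln(Q/\E Q)\ge-\gamma_n$, where $\gamma_n\to0$ does not depend on $i$ or $\M$.
\end{lemma}

\begin{proof}
Let $(x_1,\dots,x_n)$ be the $i$th row of $\X$. Then
\[
Q=n^{-16}+|z|^2M_{ii}+\sum_kM_{kk}|x_k|^2+\sum_{k\ne l}M_{kl}x_k\bar x_l-2\operatorname{Re}\Bigl(\bar z\sum_kM_{ki}x_k\Bigr).
\]
Hence $q:=\E Q=n^{-16}+|z|^2M_{ii}+n^{-1}\Tr\M$ lies between $m/n$ and $2+|z|^2$.

Given $\beta\in(0,1/2)$, choose $T$ with $\tau(T)\le\beta$. Define $Q'$ by dropping from the first sum the terms with $|X_{ik}|>T$. Then $Q'\le Q$ and $\E Q'\ge(1-\beta)q$. Since $\M^2\le\M$, the three random terms of $Q'$ have variances at most
\[
\frac{T^2}{n^2p}\sum_kM_{kk}^2\le\frac{T^2q}{np},\qquad
\frac{2\Tr\M^2}{n^2}\le\frac{2q}n,\qquad
\frac{4|z|^2(\M^2)_{ii}}n\le\frac{4q}n .
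\]
As $1/n\le q/m$, this gives $\Var Q'\le3(T^2+6)q^2/(mp)$. By Chebyshev's inequality,
\[
\Pr\{Q<(1-2\beta)q\}\le\frac{C_\beta}{mp}.
\]
We always have $Q\ge n^{-16}$, and therefore
\[
\E\ln(Q/q)\ge\ln(1-2\beta)-\frac{C_\beta}{mp}\ln\bigl((2+|z|^2)n^{16}\bigr).
\]
The last term tends to zero by \eqref{m}, and $\beta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
Write $F=F_n(z)$. Let $\E_i$ denote integration over row $i$, and $\E_{>i}$ integration over all later rows. Put $F^{(i)}=\E_{>i}F$, so that $F^{(0)}=\E F$ and $F^{(n-m)}=F$.

Fix $1\le i\le n-m$. Lemma \ref{schur} with $\delta=n^{-8}$ gives $F=GQ$, where $Q=n^{-16}+y\M y^*$, $y$ is the $i$th row of $\B$, and $G>0$ and $\M$ depend only on the other rows. It also gives $0\le\M\le\I$ and $\Tr\M\ge m$. Now
\[
\frac{F^{(i)}}{F^{(i-1)}}=\E_{>i}\Bigl[W\frac{Q}{\E_iQ}\Bigr],\qquad\text{where }W=\frac{G\,\E_iQ}{F^{(i-1)}} .
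\]
The weight $W$ is positive, does not depend on row $i$, and satisfies $\E_{>i}W=1$. Jensen's inequality and Lemma \ref{row} yield
\[
\E_i\ln\frac{F^{(i)}}{F^{(i-1)}}\ge\E_{>i}\Bigl[W\,\E_i\ln\frac Q{\E_iQ}\Bigr]\ge-\gamma_n .
\]
Taking expectations and summing over $i$, we get $\E\ln(F/\E F)\ge-o(n)$. Finally, apply the inequality $|\ln t|\le2t-\ln t$ with $t=F/\E F$.
\end{proof}

\section{Properties of the second moment}\label{s3}

The potential $U$ can be read off from an explicit sum. Formula \eqref{second} below is the constant-variance case of \cite[Lemma 2.1]{HS}.

\begin{lemma}\label{mom}
For every $z\in\C$,
\[
\E|\det\X(z)|^2=e^{2nU(z)+o(n)}\qquad\text{and}\qquad \E F_n(z)\ge e^{2nU(z)-o(n)} .
\]
\end{lemma}

\begin{proof}
Expand
\[
\det\X(z)=\sum_{S\subset\{1,\dots,n\}}(-z)^{n-|S|}\sum_{\pi}\operatorname{sgn}(\pi)\prod_{j\in S}\X_{j,\pi(j)},
\]
where $\pi$ runs over the permutations of $S$. Two different products are orthogonal, because some centered entry occurs in only one of them. Each product has second moment $n^{-|S|}$. Grouping the terms by $l=n-|S|$, we obtain
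\begin{equation}\label{second}
\E|\det\X(z)|^2=\sum_{l=0}^n|z|^{2l}\prod_{k=l+1}^n\frac kn .
\end{equation}
The largest of these $n+1$ terms is $\prod_{k=1}^n\max(|z|^2,k/n)$. Hence
\[
\frac1{2n}\ln\E|\det\X(z)|^2\to\int_0^1\ln\max(|z|,\sqrt t)\,dt .
\]
The integrand is the mean of $\ln|z-w|$ over the circle $|w|=\sqrt t$. Since $|w|^2$ is uniform on $[0,1]$ under $\mu$, the integral equals $U(z)$.

For the second claim, let $y_i$ be the rows of $\X(z)$. Hadamard's inequality (base times height) gives $|\det\X(z)|^2\le F_n(z)\prod_{i>n-m}\|y_i\|^2$. By independence,
\[
\E|\det\X(z)|^2\le(1+|z|^2)^m\,\E F_n(z),
\]
and $m=o(n)$.
\end{proof}

\section{The smallest singular values}\label{s4}

Fix a square $K\subset\C$ with sides parallel to the axes. Let $\zeta$ be uniformly distributed on $K$ and independent of $\X$.

\begin{theorem}\label{small}
With probability at least $1-C/n-n^2e^{-cpm}$, and hence with probability tending to one,
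\[
\sigma_j(\zeta)>n^{-7\lceil m/j\rceil}\qquad\text{for all }j=1,\dots,m .
\]
\end{theorem}

The proof rests on two lemmas. The first says that approximate eigenvectors at separated points are linearly independent.

\begin{lemma}\label{indep}
Let $\A$ be a square matrix with $\|\A\|\le n$. Let $z_1,\dots,z_\ell$, where $\ell\le n$, satisfy $|z_a|\le n$ and $|z_a-z_b|\ge n^{-5}$ for $a\neq b$. If $\|(\A-z_a\I)v_a\|\le n^{1-7\ell}\|v_a\|$ for every $a$, then
\[
\max_a\|v_a\|\le2n^{7(\ell-1)}\|v_1+\dots+v_\ell\| .
\]
\end{lemma}

\begin{proof}
Choose $a$ with $\|v_a\|$ maximal, and let
\[
P(w)=\prod_{r\ne a}\frac{w-z_r}{z_a-z_r}.
\]
Each of the $\ell-1$ factors has norm at most $2n^6\le n^7$ when evaluated at $\A$ or at any $z_b$. Replacing $\A$ by $z_b$ in one factor at a time gives
\[
\|P(\A)v_b-P(z_b)v_b\|\le(\ell-1)\,n^{7(\ell-2)}\,n^5\,\|(\A-z_b\I)v_b\|\le n^{-7}\|v_a\| .
\]
We have $P(z_a)=1$ and $P(z_b)=0$ for $b\ne a$. Summing over $b$, we find that $v=v_1+\dots+v_\ell$ satisfies $\|P(\A)v-v_a\|\le\|v_a\|/2$. Thus $\|v_a\|\le2\|P(\A)v\|\le2n^{7(\ell-1)}\|v\|$.
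\end{proof}

The second lemma says that a random row rarely satisfies many linear equations.

\begin{lemma}\label{odl}
Let $x$ be a row of $\X$. For every fixed row vector $x'$ and every subspace $V\subset\C^n$ of dimension at least $m$,
\[
\Pr\bigl\{|(x-x')v|\le n^{-2}\|v\|\text{ for all }v\in V\bigr\}\le e^{-cpm}.
\]
\end{lemma}

\begin{proof}
For $t=1,\dots,m$, choose a unit vector $v_t\in V$ whose coordinates $k_1,\dots,k_{t-1}$ vanish, and then an index $k_t$ with $|v_t(k_t)|\ge n^{-1/2}$. The indices $k_t$ are distinct. Reveal first the coordinates of $x$ outside $\{k_1,\dots,k_m\}$, and then $x_{k_m},\dots,x_{k_1}$ in this order.

Just before $x_{k_t}$ is revealed, it is the only unknown in $(x-x')v_t$. So the inequality for $v_t$ confines $\sqrt{np}\,x_{k_t}$ to a known disc of radius at most $1/n$. By Lemma \ref{atom}, this has conditional probability at most $1-cp$. Multiplying over $t$ gives the claim.
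\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For $1\le i\le n$ and $1\le j\le m$, put $\ell=\lceil m/j\rceil$ and $\delta=n^{-7\ell}$. Write $\Y=\X(z)$, let $y$ be its $i$th row, and let $\Y_i$ be the matrix of the other rows. Put $\M=\delta^2(\Y_i^*\Y_i+\delta^2\I)^{-1}$. Call the point $z$ \emph{$(i,j)$-bad} if
\begin{equation}\label{bad}
\sigma_j(z)\le\delta\qquad\text{and}\qquad \delta^2+y\M y^*\le2n\delta^2 .
\end{equation}

\emph{Step 1. If $\sigma_j(z)\le\delta$, then $z$ is $(i,j)$-bad for some $i$.} The matrix $(\Y\Y^*+\delta^2\I)^{-1}$ has trace at least $1/(2\delta^2)$, so one of its diagonal entries is at least $1/(2n\delta^2)$. By Cramer's rule and Lemma \ref{schur}, its $i$th diagonal entry is $1/(\delta^2+y\M y^*)$.

\smallskip
\emph{Step 2. Bad points come in runs.} Fix $\X$ and a horizontal line. On this line,
\[
\det(\Y\Y^*-\delta^2\I)\qquad\text{and}\qquad
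\det(\Y\Y^*+\delta^2\I)-2n\delta^2\det(\Y_i\Y_i^*+\delta^2\I)
\]
are real monic polynomials in $\operatorname{Re}z$ of degree $2n$. The continuous function $\sigma_j$ can equal $\delta$ only at a zero of the first. By Lemma \ref{schur}, the second condition in \eqref{bad} says that the second polynomial is nonpositive. So on a segment free of zeros of both, either all points are $(i,j)$-bad or none is.

Over all pairs $(i,j)$ there are at most $4n^3$ zeros on the line. Given $\X$ and $\operatorname{Im}\zeta$, the segment $[\zeta,\zeta+n^{-4}]$ contains one of them with probability at most $C/n$. Also $\Pr\{\|\X\|>n\}\le n^{-2}\E\Tr\X\X^*=1/n$. Outside these two events, a failure of the bound in the theorem implies that, for some $(i,j)$, all the points $\zeta+an^{-5}$, $a=1,\dots,\ell$, are $(i,j)$-bad.

There are at most $n^2$ pairs $(i,j)$. It therefore suffices to prove, for fixed $z\in K$, $i$ and $j$, and with $z_a=z+an^{-5}$, that
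\begin{equation}\label{run}
\Pr\{\|\X\|\le n\text{ and }z_1,\dots,z_\ell\text{ are all $(i,j)$-bad}\}\le e^{-cpm}.
\end{equation}

\smallskip
\emph{Step 3. Runs are unlikely.} Fix all rows of $\X$ except the $i$th. Let $\mathcal S$ be the set of values of the $i$th row for which the event in \eqref{run} occurs. We may assume that $\mathcal S$ is not empty. Let $V_a$ be spanned by the eigenvectors of $\Y_i^*\Y_i$, taken at the point $z_a$, with eigenvalues at most $\delta^2$. These spaces depend only on the fixed rows.

Suppose that the $i$th row lies in $\mathcal S$, and consider the matrices at the point $z_a$. Since $\Y_i^*\Y_i\le\Y^*\Y$ and $\sigma_j(z_a)\le\delta$, we have $\dim V_a\ge j$. For $v\in V_a$ we have $\|\Y_iv\|\le\delta\|v\|$, and hence $v^*\M^{-1}v\le2\|v\|^2$. The Cauchy--Schwarz inequality and \eqref{bad} give
\[
|yv|^2\le(y\M y^*)(v^*\M^{-1}v)\le4n\delta^2\|v\|^2 .
\]
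Combining the bounds for $\Y_iv$ and $yv$, we get
\begin{equation}\label{approx}
\|(\X-z_a\I)v\|\le n\delta\|v\|=n^{1-7\ell}\|v\|\qquad\text{for all }v\in V_a .
\end{equation}
So Lemma \ref{indep} applies to any vectors $v_a\in V_a$. In particular the sum $V=V_1+\dots+V_\ell$ is direct, and $\dim V\ge j\ell\ge m$.

Now let $x,x'\in\mathcal S$, and let $v=v_1+\dots+v_\ell$ with $v_a\in V_a$. The matrices corresponding to $x$ and $x'$ both satisfy \eqref{approx}, and they differ only in row $i$. Subtracting gives $|(x-x')v_a|\le2n^{1-7\ell}\|v_a\|$. By Lemma \ref{indep},
\[
|(x-x')v|\le\ell\cdot2n^{1-7\ell}\cdot2n^{7(\ell-1)}\|v\|\le n^{-2}\|v\| .
\]
Fix one $x'\in\mathcal S$. Lemma \ref{odl} then shows that the $i$th row falls in $\mathcal S$ with probability at most $e^{-cpm}$. Integrating over the other rows proves \eqref{run}.
\end{proof}

\section{Proof of the main theorem}\label{s5}

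We prove Theorem \ref{sparse}, of which Theorem \ref{dense} is the case $p=1$. First let $f$ be smooth with compact support. Choose the square $K$ to contain this support, and let $\zeta$ be as in Section \ref{s4}.

On the event of Theorem \ref{small} we have $\sigma_j(\zeta)>n^{-7}$ for all $j\ge m$, and
\[
\prod_{j=1}^m\sigma_j(\zeta)^2\ge\exp\Bigl\{-14\ln n\sum_{j=1}^m\Bigl(1+\frac mj\Bigr)\Bigr\}\ge e^{-Cm\ln^2n}=e^{-o(n)}
\]
by \eqref{m}. The matrix $\B\B^*$ is a principal submatrix of $\X(\zeta)\X(\zeta)^*$ of order $n-m$. On the same event, Cauchy's interlacing theorem therefore gives
\begin{equation}\label{compare}
F_n(\zeta)\le\prod_{j>m}\bigl(\sigma_j(\zeta)^2+n^{-16}\bigr)
\le(1+n^{-2})^n\prod_{j>m}\sigma_j(\zeta)^2\le e^{o(n)}|\det\X(\zeta)|^2 .
\end{equation}

Fix $\beta>0$. For each $z$, Theorem \ref{conc}, Lemma \ref{mom} and Markov's inequality show that
\[
\Pr\bigl\{F_n(z)<e^{2n(U(z)-\beta)}\bigr\}\to0,\qquad
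\Pr\bigl\{|\det\X(z)|^2>e^{2n(U(z)+\beta)}\bigr\}\to0 .
\]
By dominated convergence, both statements remain true with $\zeta$ in place of $z$. Together with \eqref{compare}, they give
\begin{equation}\label{prob}
U_n(\zeta)-U(\zeta)\to0\qquad\text{in probability}.
\end{equation}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\X$. For every $\lambda\in\C$ we have $\E\ln^2|\zeta-\lambda|\le C(1+|\lambda|^2)$. Schur's inequality $\sum_j|\lambda_j|^2\le\Tr\X\X^*$ then yields
\[
\E\,U_n(\zeta)^2\le\frac1n\sum_{j=1}^n\E\ln^2|\zeta-\lambda_j|\le C\Bigl(1+\frac1n\E\Tr\X\X^*\Bigr)=2C .
\]
Since $U$ is bounded on $K$, the convergence in \eqref{prob} also holds in $L^1$. Green's formula $f(w)=\frac1{2\pi}\int\Delta f(z)\ln|z-w|\,d^2z$ now gives
\[
\E\Bigl|\int f\,d\mu_n-\int f\,d\mu\Bigr|
=\frac1{2\pi}\E\Bigl|\int_K\Delta f\,(U_n-U)\,d^2z\Bigr|
\le C\,\E|U_n(\zeta)-U(\zeta)|\to0 .
\]

By uniform approximation, \eqref{goal} holds for all continuous $f$ with compact support. Take such a function $\chi$ with $0\le\chi\le1$ and $\chi=1$ on the unit disc. Then $\E\int(1-\chi)\,d\mu_n\to0$. Writing $f=f\chi+f(1-\chi)$ extends \eqref{goal} to all bounded continuous $f$. \qed

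\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{schur}
Let $\A$ be a $k\times n$ matrix, $y$ one of its rows, and $\A_0$ the matrix of the other rows. For $\delta>0$ put $\M=\delta^2(\A_0^*\A_0+\delta^2\I)^{-1}$. Then $0<\M\le\I$, $\Tr\M\ge n-k+1$, and
\[
\det(\A\A^*+\delta^2\I)=\det(\A_0\A_0^*+\delta^2\I)\,(\delta^2+y\M y^*).
\]
\end{lemma}

\begin{proof}
The eigenvalues of $\M$ lie in $(0,1]$. Moreover, $\M$ is the identity on the kernel of $\A_0$, which has dimension at least $n-k+1$. By the Schur complement formula, the ratio of the two determinants is
\[
\delta^2+y\bigl(\I-\A_0^*(\A_0\A_0^*+\delta^2\I)^{-1}\A_0\bigr)y^* .
\]
The singular value decomposition of $\A_0$ shows that the matrix between $y$ and $y^*$ is $\M$.
\end{proof}

\begin{lemma}\label{atom}
Under \eqref{ass} there is $c>0$ such that $\Pr\{|\varepsilon_{jk}X_{jk}-w|\le c\}\le1-cp$ for all $j,k$ and all $w\in\C$.
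\end{lemma}

\begin{proof}
Since $\varepsilon_{jk}=1$ with probability $p$, it suffices to find $c>0$ with $\Pr\{|X_{jk}-w|>c\}\ge c$ for all $j,k,w$. If there is none, then there are variables $\xi_r$ from the array and numbers $w_r$ such that $\xi_r-w_r\to0$ in probability. The $w_r$ are bounded, because $\Pr\{|\xi_r|\le2\}\ge3/4$. By \eqref{ass}, the variables $|\xi_r-w_r|^2$ are then uniformly integrable, so $\E|\xi_r-w_r|^2\to0$. This contradicts $\E|\xi_r-w_r|^2=1+|w_r|^2$.
\end{proof}

\end{document}
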